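\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ab}{\operatorname{Ab}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\stmt}[2]{\begin{equation}\label{#1}%
\begin{minipage}[c]{26pc}#2\end{minipage}\end{equation}}

\begin{document}

\title[Coproducts of regular rings]%
{Projective modules over coproducts of von~Neumann regular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be any ring, and let $R_1,$ $R_2$ be $A$-rings over each of which
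all matrices from $A$ have inner inverses. (For instance, $R_1$ and $R_2$
may be von~Neumann regular and $A$ arbitrary, or the reverse.)
We determine the monoid of isomorphism classes of finitely generated
projective modules over the coproduct $R_1\sqcup_A R_2.$
When the factors embed in the coproduct, it is the pushout of their monoids
over the Grothendieck monoid of the free abelian category on $A.$
For semisimple $A$ this is Bergman's theorem of 1974.

The result is deduced from a theorem on the ring obtained by making two
exact functors universally isomorphic. That theorem also describes the
projective modules over HNN extensions of regular rings, over their crossed
products by free groups, and over their skew polynomial rings.

We end by showing that the adjunction of a single universal inner inverse,
which falls outside our hypothesis, can make a nonfree projective module free.
\end{abstract}
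\maketitle

\section{Motivation: amalgamation and the monoid of projectives}\label{S.motivation}

For a ring $R,$ let $V(R)$ be the abelian monoid of isomorphism classes of
finitely generated projective right $R$-modules. If $R$ is
{\em von~Neumann regular}, that is, if each $p\in R$ has an
{\em inner inverse}, an element $q$ with $pqp=p,$ then $V(R)$ is a conical
refinement monoid. The {\em realization problem} asks whether all countable
conical refinement monoids with order-unit arise in this way \cite{Ara}, and
the {\em separativity problem} asks whether $2x=x+y=2y$ implies $x=y$ in
every such $V(R)$ \cite{AGOP}. Realization is known for finitely generated
monoids \cite{ABP}, and more generally for the countable super adaptable
ones \cite{ABCPV}; it can fail in cardinality $\aleph_2$ \cite{Wehrung}.

In \cite{inner}, Bergman proposed to approach these questions by universal
constructions, in the hope that these would alter $V$ only in ways that one
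could foresee. The ground for that hope is his coproduct theorem
\cite[\S2]{cP}:
\stmt{d.Bergman}{If $A$ is semisimple artinian, and $R_1,$ $R_2$ are rings
containing $A,$ then $V(R_1\sqcup_A R_2)$ is the pushout of
$V(R_1)\leftarrow V(A)\rightarrow V(R_2).$}
The hypothesis on $A$ is a serious obstacle to using this result on regular
rings. Adjoining an inner inverse to an element $p$ of a $k$-algebra is a
coproduct over $k[p].$ And two regular rings that one wishes to amalgamate
will seldom have only a semisimple ring in common.

Over a general base, the conclusion of \eqref{d.Bergman} is false, for a
simple reason. Let $A=k[p],$ and let $R_1$ and $R_2$ be copies of the regular
ring $\End_k(A),$ so that $V(R_\lambda)=\{0,1,2,\dots,\infty\}.$ The image of
$V(A)$ is $\{0,\infty\},$ so the two elements $1$ remain distinct in the
pushout. But each of them is the class of the cokernel of $p,$ so they become
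equal over the coproduct. In the same way, for any matrices $B,$ $C$ over $A$
such that $BC$ is defined, the two modules
\begin{equation}\label{d.H}
H_{B,C}(R_\lambda)\ =\ \ker B\,/\,(\ker B\cap\im C)\qquad(\lambda=1,2),
\end{equation}
formed by letting $B$ and $C$ act on columns over $R_\lambda,$ will become
isomorphic.

We shall prove that {\em nothing else happens}. For any ring $A,$ and any
regular $A$-rings $R_1$ and $R_2$ which embed in their coproduct, the monoid
$V(R_1\sqcup_A R_2)$ is obtained from $V(R_1)\oplus V(R_2)$ by identifying
the two classes \eqref{d.H} for each pair $B,\,C$
(Theorem~\ref{T.coproduct}). If the factors do not embed, one replaces them
by their images. All that is needed of the $R_\lambda$ is that matrices over
$A$ have inner inverses in them. So the theorem also shows that
\eqref{d.Bergman} holds, exactly as stated and with the $R_\lambda$
arbitrary, whenever $A$ is regular.

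It is convenient to prove a result on universal isomorphisms between functors
(Theorem~\ref{T.main}). This is stated in \S\ref{S.defs} and proved in
\S\S\ref{S.systems}--\ref{S.proof}. Coproducts are treated in
\S\ref{S.coproduct}, and some other constructions in \S\ref{S.conseq}.
In \S\ref{S.Weyl}, which can be read independently, we see that the
construction of \cite{inner} does produce unforeseen isomorphisms.

Let me say plainly that I have not been able to settle either of the two
problems mentioned at the outset. The rings whose monoids are computed here
are in general not regular; see \S\ref{S.further}.

The closest earlier results are \eqref{d.Bergman} and its companion on
universal isomorphisms between two projective modules \cite[\S5]{cPu}; see
also \cite{HNN} for HNN extensions, and \cite{HLP} for graded versions.
Bergman's proof orders the monomials in bases chosen over the semisimple ring
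$A.$ No such bases are available to us, and we use instead presentations of
the kind introduced by Waldhausen \cite{Waldhausen} and Dicks \cite{MV}.
The filtrations of \S\ref{S.null} are modeled on those in Waldhausen's study
of nilpotent objects. His conclusions concern $K$-groups, under freeness
hypotheses on the amalgamation, whereas we must avoid ever cancelling a
summand. The use of flatness to control coproducts goes back to Cohn
\cite{Cohn}, and the exchange made in Lemma~\ref{L.peel} is an analog of the
``basic transfers'' of \cite{cP}. Projective modules induced from the
vertex rings of a graph of rings also figure, in the setting of regular
closures of group algebras, in \cite{Atiyah}.

\section{Generalities}\label{S.defs}

Rings are associative with $1,$ modules are right modules unless the contrary
is stated, and ``regular'' means von~Neumann regular. A rectangular matrix has
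an inner inverse if and only if the map of free modules that it defines has
for image a direct summand; its kernel is then a direct summand too. Over a
regular ring, every matrix has an inner inverse \cite[Chapter~1]{KG}.

\begin{definition}\label{D.rep}
A {\em representation} of a small abelian category $\A$ over a ring $R$ is an
exact additive functor $\alpha$ from $\A$ to $R$-modules, all of whose values
are finitely generated projective. It is {\em faithful} if $\alpha a\neq 0$
for all nonzero objects $a.$
\end{definition}

A representation takes short exact sequences to split ones, so it remains a
representation under any extension of scalars.

From here through \S\ref{S.proof}, we assume that
\stmt{d.setup}{$\alpha$ and $\beta$ are faithful representations of $\A$ over
$R,$ and $R'$ is the $R$-ring with a universal natural isomorphism
$t_a:\beta a\otimes_R R'\to\alpha a\otimes_R R'$ $(a\in\A).$}
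To construct $R',$ one writes $\alpha a$ and $\beta a$ as the images of
idempotent matrices $e_a$ and $f_a.$ One adjoins to $R$ the entries of
matrices $t_a=e_at_af_a$ and $t'_a=f_at'_ae_a,$ subject to $t_at'_a=e_a,$
$t'_at_a=f_a,$ and the equations that express naturality.

For an $R$-module $E,$ let $E_\alpha$ denote the functor
$a\mapsto\Hom_R(\alpha a,E),$ and define $E_\beta$ likewise. The groups
$E_\alpha(a)$ and $E_\beta(a)$ are direct summands of finite powers of $E,$
so additive maps between them are given by matrices of additive endomorphisms
of $E.$ Hence
\stmt{d.modules}{to make an $R$-module $E$ into an $R'$-module is the same as
to give a natural isomorphism $\tau:E_\alpha\to E_\beta,$ namely
$\tau(\varphi)=\varphi\,t_a.$ An $R$-linear map of $R'$-modules is
$R'$-linear if and only if it commutes with $\tau.$}

Let $\sim$ be the congruence on $V(R)$ generated by the relations
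$[\alpha a]\sim[\beta a]$ $(a\in\A).$ Our goal is

\begin{theorem}\label{T.main}
Assuming \eqref{d.setup}, the map $R\to R'$ is one-to-one, and induces an
isomorphism $V(R)/{\sim}\ \cong\ V(R').$
\end{theorem}

We will need the category $\Ind\A$ of left exact contravariant functors from
$\A$ to abelian groups, and the following standard facts about it (see
\cite[Chapter~6 and \S8.6]{KS}). It is an abelian category with exact filtered
colimits, which are computed pointwise. It contains $\A$ as a full subcategory
closed under kernels and cokernels; the objects of $\A$ are finitely
presented; and every object is a filtered colimit of these. In particular,
every subobject of an object of $\A$ is a directed union of subobjects that
lie in $\A.$ The functor $\alpha$ extends to an exact, colimit-preserving
functor on $\Ind\A,$ whose values, being filtered colimits of projective
modules, are flat. This extension is left adjoint to $E\mapsto E_\alpha,$ and
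the latter functor preserves monomorphisms and filtered colimits. The same
holds for $\beta,$ and $t$ extends to all objects of $\Ind\A.$ We shall use the
same symbol for a map $\alpha N\to E$ and for its adjoint $N\to E_\alpha.$

Faithfulness will enter through the following observation, and its analog
for $\beta.$
\stmt{d.unit}{For every $N\in\Ind\A,$ the unit map $N\to(\alpha N)_\alpha$ is
a monomorphism.}
Indeed, if $K$ is its kernel, then $\alpha K\to\alpha N$ is both zero and
one-to-one, so $\alpha K=0.$ If $Z$ is the kernel of a map $a\to K$ with
$a\in\A,$ it follows that $\alpha Z=\alpha a.$ As $\alpha a$ is finitely
generated, $\alpha b=\alpha a$ for some $b\subseteq Z$ lying in $\A,$ and
faithfulness gives $b=a.$ So all such maps are zero, and $K=0.$

\section{Systems, and the modules they present}\label{S.systems}

\begin{definition}\label{D.system}
A {\em system} $\bM=(M,N)$ consists of an $R$-module $M,$ an object
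$N\in\Ind\A,$ and $R$-linear maps $i:\alpha N\to M$ and $j:\beta N\to M.$
It is {\em finite} if $M$ is finitely presented and $N\in\A.$
It is {\em separated} if $i:N\to M_\alpha$ and $j:N\to M_\beta$ are
monomorphisms.

The {\em realization} $|\bM|$ is the cokernel of
\begin{equation}\label{d.d}
d_{\bM}\ =\ i\otimes 1-(j\otimes 1)\,t_N^{-1}:\quad
\alpha N\otimes_R R'\ \longrightarrow\ M\otimes_R R'.
\end{equation}
\end{definition}

Thus, for any $R'$-module $E,$
\stmt{d.univ}{the $R'$-linear maps $|\bM|\to E$ correspond to the $R$-linear
maps $g:M\to E$ such that $\tau(gi)=gj.$}
A morphism of systems is a pair of maps respecting $i$ and $j.$ Since $\alpha$
and $\beta$ are exact, systems form an abelian category, with kernels and
cokernels taken componentwise. For $K\subseteq N$ we abbreviate the submodules
$i(\alpha K)$ and $j(\beta K)$ of $M$ to $iK$ and $jK.$

The next lemma takes the place of a normal form.

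\begin{lemma}\label{L.separated}
Let $\bM=(M,N)$ be separated. Then $M\to|\bM|$ is one-to-one, its cokernel is
flat as an $R$-module, and $d_{\bM}$ is one-to-one.
\end{lemma}

\begin{proof}
Let $L=M_\alpha,$ and regard $N$ as a subobject of $L$ by means of $i.$
Let $M_1$ be the pushout of $\beta L\leftarrow\beta N\to M.$ Then
$M\subseteq M_1,$ and $M_1/M\cong\beta(L/N)$ is flat. The evident maps
$i_1:\alpha L\to M\subseteq M_1$ and $j_1:\beta L\to M_1$ make $(M_1,L)$ a
system containing $\bM.$ It has the same realization, since any $g$ as in
\eqref{d.univ} has a unique extension $g_1$ to $M_1$ with
$g_1j_1=\tau(g_1i_1).$

This new system is again separated. Clearly $L\to(M_1)_\alpha$ is a
monomorphism. The composite of $L\to(M_1)_\beta$ with
$(M_1)_\beta\to(\beta(L/N))_\beta$ has kernel $N,$ by \eqref{d.unit}; and on
$N,$ the first of these maps is the monomorphism $j.$

Now repeat the construction indefinitely, interchanging the roles of $\alpha$
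and $\beta$ each time, and let $(M_\infty,N_\infty)$ be the union of the
resulting chain. The maps from $N_\infty$ to $(M_\infty)_\alpha$ and
$(M_\infty)_\beta$ are isomorphisms, so by \eqref{d.modules} they make
$M_\infty$ an $R'$-module. This module has the universal property
\eqref{d.univ}, so it is $|\bM|.$ The quotient $M_\infty/M$ is the union of a
chain with flat factors, and hence is flat.

For the last assertion, let $F=\alpha N\otimes_R R',$ and let
$u:N\to F_\alpha$ be the canonical map. Make $(F\oplus M,\ F_\alpha\oplus N)$
a system, using the maps
\[
\begin{pmatrix}1&u\\0&i\end{pmatrix}:F_\alpha\oplus N\to F_\alpha\oplus M_\alpha,
\qquad
\begin{pmatrix}\tau&0\\0&j\end{pmatrix}:F_\alpha\oplus N\to F_\beta\oplus M_\beta.
\]
Both are monomorphisms, so by what we have proved, $F\oplus M$ embeds in the
realization $E$ of this system. The relations coming from $F_\alpha$ say that
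the embedding $\iota:F\to E$ is $R'$-linear. Those coming from $N$ say that
the induced map $g:M\otimes_R R'\to E$ satisfies $g\,d_{\bM}=-\iota.$ Hence
$d_{\bM}$ is one-to-one.
\end{proof}

\begin{corollary}\label{C.descent}
Every $R$-module $M$ embeds in $M\otimes_R R';$ in particular, $R$ embeds in
$R'.$ If $M$ is finitely presented and $M\otimes_R R'$ is a projective
$R'$-module, then $M$ is projective.
\end{corollary}

\begin{proof}
The system $(M,0)$ is separated, so $M$ embeds in $M\otimes_R R'$ with flat
cokernel. Taking $M=R,$ we see that $R'$ is flat as a right $R$-module, hence
so is every projective $R'$-module. Thus, under the hypotheses of the last
sentence, $M$ is the kernel of a surjection of flat modules. It is therefore
flat, and, being finitely presented, projective.
\end{proof}

\section{Removing the null part of a finite system}\label{S.null}

The finite systems that we meet will usually not be separated, and making
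them so may destroy their finiteness. We show here that, for our purposes,
finitely many steps of that process are enough.

Given a finite system $\bM=(M,N),$ let us call a subobject $K\subseteq N$
{\em null} if there is a chain $0=K_0\subseteq\dots\subseteq K_n=K$ in $\A$
such that
\stmt{d.null}{for each $m\geq 1,$ at least one of $iK_m,$ $jK_m$ is contained
in $iK_{m-1}+jK_{m-1}.$}
The sum of two null subobjects is null: one follows the chain for the first
by the sums of the first with the terms of the chain for the second. So the
null subobjects form a directed family. Let $K_\infty$ be its union. For any
$K\subseteq N,$ we write $\bM/K$ for the system $(M/(iK+jK),\ N/K).$

Observe that
\stmt{d.kill}{if $K$ is null, $E$ is an $R'$-module, and $g:M\to E$ is an
$R$-linear map such that $\tau(gi)$ and $gj$ agree on $K,$ then $g$
annihilates $iK+jK.$}
For if $g$ annihilates $iK_{m-1}+jK_{m-1},$ then by \eqref{d.null} it
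annihilates one of $iK_m,$ $jK_m,$ and hence, as $\tau$ is an isomorphism,
both. By \eqref{d.univ}, it follows that $\bM/K$ (for $K$ null) and
$\bM/K_\infty$ have the same realization as $\bM.$

\begin{lemma}\label{L.null}
Let $\bM=(M,N)$ be a finite system.\\[.3em]
\textup{(a)} \ If $|\bM|=0,$ then $N$ is null.\\[.3em]
\textup{(b)} \ If $|\bM|$ is projective, then for some null $K,$ the system
$\bM/K$ is finite and $d_{\bM/K}$ is left invertible.
\end{lemma}

\begin{proof}
We first note that $\bM/K_\infty$ is separated. If not, there is a subobject
$L\subseteq N$ which lies in $\A,$ is not contained in $K_\infty,$ and
satisfies, say, $iL\subseteq iK_\infty+jK_\infty.$ Since $\alpha L$ is
finitely generated, $iL\subseteq iK+jK$ for some null $K.$ But then $K+L$ is
null, a contradiction.

In case (a), Lemma~\ref{L.separated} now shows that the module component of
$\bM/K_\infty$ is zero, whence so is $N/K_\infty.$ As $N$ is finitely
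presented, it equals one of the null subobjects of which it is the union.

In case (b), Lemma~\ref{L.separated} shows that $d_{\bM/K_\infty}$ is
one-to-one. Its cokernel is projective, so it has a left inverse. This yields
an $R$-linear map $\rho:M\to\alpha(N/K_\infty)\otimes_R R',$ whose $R'$-linear
extension (which we also call $\rho)$ makes $\rho\,d_{\bM}$ the canonical
projection. The target of $\rho$ is the directed colimit of the modules
$\alpha(N/K)\otimes_R R'$ with $K$ null. Since $M$ is finitely presented and
$\alpha N$ is finitely generated, we can therefore find a null $K$ and a map
\[
\rho:M\to\alpha(N/K)\otimes_R R'
\]
for which $\rho\,d_{\bM}$ is again the canonical projection.

This projection annihilates $\alpha K\otimes_R R',$ which means that
$\tau(\rho i)$ and $\rho j$ agree on $K.$ So by \eqref{d.kill}, $\rho$ factors
through $M/(iK+jK),$ and there it gives a left inverse to $d_{\bM/K}.$
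Finally, $\bM/K$ is finite because $K\in\A.$
\end{proof}

\section{Towers}\label{S.towers}

For $L\in\A,$ let $\bE_\alpha(L)$ be the system $(\alpha L,L)$ with $i=1$ and
$j=0,$ and let $\bE_\beta(L)$ be the system $(\beta L,L)$ with $i=0$ and $j=1.$
We shall call these systems {\em elementary}. For each of them, the map
\eqref{d.d} is an isomorphism.

\begin{definition}\label{D.tower}
A {\em tower} on a system $\bM$ is a chain of subsystems
\begin{equation}\label{d.tower}
(P,0)=\bM_0\ \subseteq\ \bM_1\ \subseteq\ \dots\ \subseteq\ \bM_n=\bM,
\qquad \bM_m=(M_m,N_m),
\end{equation}
in which $P$ is a finitely generated projective $R$-module, and each quotient
$\bM_m/\bM_{m-1}$ is isomorphic to an elementary system. We call $P$ the
{\em base} of the tower.
\end{definition}

In a tower, each $N_m$ lies in $\A,$ since $\A$ is closed under extensions in
$\Ind\A$ \cite[\S8.6]{KS}. The modules $M_m$ are finitely generated
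projective, and the inclusions of each of $M_{m-1},$ $\alpha N_{m-1}$ in its
successor split. So by the snake lemma,
\stmt{d.base}{if $\bM$ has a tower with base $P,$ then $d_{\bM}$ is
one-to-one, and the natural map $P\otimes_R R'\to|\bM|$ is an isomorphism.}

We need two sources of towers.

\begin{lemma}\label{L.expand}
Let $P$ be a finitely generated projective $R$-module. Then every finite
subset of $P\otimes_R R'$ lies in the image of $M,$ for some system $(M,N)$
having a tower with base $P.$
\end{lemma}

\begin{proof}
Suppose $(M,N)$ has a tower with base $P,$ and let $\varphi:\alpha a\to M$ be
any $R$-linear map, with $a\in\A.$ Form the system
$(M\oplus\beta a,\ N\oplus a),$ extending $i$ by $\varphi,$ and $j$ by the
inclusion of $\beta a.$ This lengthens our tower by one step, with quotient
$\bE_\beta(a).$ If $\bar\varphi:\alpha a\to P\otimes_R R'$ is induced by
$\varphi,$ then the new summand $\beta a$ is mapped to $P\otimes_R R'$ by
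$\tau(\bar\varphi).$ There is a like operation with $\alpha$ and $\beta$
interchanged.

Consider the systems obtained from $(P,0)$ by finitely many such operations.
The images in $P\otimes_R R'$ of their module components form a directed
family, since one sequence of operations can be carried out after another.
Let $U$ be their union. As $\alpha a$ is finitely generated and projective,
every map $\alpha a\to U$ lifts to one of our modules $M,$ so $\tau$ carries
$U_\alpha$ into $U_\beta.$ Similarly, $\tau^{-1}$ carries $U_\beta$ into
$U_\alpha.$ Thus $U$ is an $R'$-submodule containing $P,$ so it is all of
$P\otimes_R R'.$
\end{proof}

\begin{lemma}\label{L.collapse}
Let $\bM=(M,N)$ be a finite system such that $M$ is projective and $d_{\bM}$
is left invertible. Then $\bM$ has a tower.
\end{lemma}

\begin{proof}
Write $X^*=\Hom_R(X,R).$ The functors $a\mapsto(\alpha a)^*$ and
$a\mapsto(\beta a)^*$ are faithful representations of $\A^{\mathrm{op}}$ by
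left $R$-modules. Transposing $t,$ we see that $R'$ is also the universal
$R$-ring over which these become isomorphic. So we may apply
Lemma~\ref{L.null} to systems of left modules.

Let $D$ be the cokernel of
$(i^*,-j^*):M^*\to(\alpha N)^*\oplus(\beta N)^*.$ The maps of the two summands
into $D$ make $(D,N)$ a finite system of left modules, with $N$ now regarded
as an object of $\A^{\mathrm{op}}.$ In its realization the two summands are
identified by the transpose of $t_N,$ so that realization is the cokernel of
the transpose of $d_{\bM}.$ This is zero, because $d_{\bM}$ is left
invertible. By Lemma~\ref{L.null}(a), $N$ is null in $(D,N).$

The subobjects of $N$ in $\A^{\mathrm{op}}$ are its quotients in $\A.$ So the
chain showing that $N$ is null consists of the quotients $N/N_m,$ for some
chain $N=N_n\supseteq\dots\supseteq N_0=0$ in $\A.$ Let $L_m=N_m/N_{m-1}.$
If we divide $D$ by the images of $(\alpha(N/N_m))^*$ and $(\beta(N/N_m))^*,$
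we get the cokernel of
\begin{equation}\label{d.dual}
M^*\ \longrightarrow\ (\alpha N_m)^*\oplus(\beta N_m)^*.
\end{equation}
Hence condition \eqref{d.null} says that one of the submodules
$(\alpha L_m)^*,$ $(\beta L_m)^*$ lies in the image of \eqref{d.dual}. Say the
former does. Being projective, it lifts to $M^*;$ and dualizing, we get a map
$r_m:M\to\alpha L_m$ such that
\stmt{d.r}{on $\alpha N_m,$ the composite $r_m i$ is the canonical
projection, while on $\beta N_m,$ the composite $r_m j$ is zero.}
In the other case we get a map $r_m:M\to\beta L_m$ with the symmetric
properties.

Now put $M_n=M$ and $M_{m-1}=M_m\cap\ker r_m.$ By \eqref{d.r} and downward
induction, $(M_m,N_m)$ is a subsystem of $\bM,$ and $r_m$ gives an epimorphism
from it to an elementary system, with kernel $(M_{m-1},N_{m-1}).$ Each
$M_{m-1}$ is a direct summand of $M_m,$ so $M_0$ is finitely generated
projective, and we have a tower.
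\end{proof}

\section{Comparing two towers, and the proof of Theorem~\ref{T.main}}\label{S.proof}

If one system has towers with bases $P$ and $Q,$ then counting summands in its
module component shows that $[P]+x\sim[Q]+x$ for some $x\in V(R).$ The whole
difficulty is to get rid of $x.$ We shall remove the top step of one tower,
and watch what this does to the other.

\begin{lemma}\label{L.peel}
Suppose $\bM$ has a tower with base $P,$ and $\pi$ is an epimorphism from
$\bM$ to an elementary system. Then $\ker\pi$ has a tower with a base $P'$
such that $[P']\sim[P].$
\end{lemma}

\begin{proof}
By symmetry we may take the elementary system to be $\bE_\alpha(L).$ Write the
given tower as in \eqref{d.tower}. We use induction on the least index $h$
such that $N_h$ maps onto $L.$ If $h=0,$ then $L=0,$ and there is nothing to
prove. Otherwise, let $L'\subseteq L$ be the image of $N_{h-1},$ and let
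$\bar L=L/L'.$ Let $\bar\pi:\bM\to\bE_\alpha(\bar L)$ be the induced
epimorphism, and $\bK$ its kernel. It will suffice to show that
\stmt{d.claim}{$\bK$ has a tower whose base is equivalent to $P$ under $\sim,$
and whose terms of index less than $h$ have the same second components
$N_0,\dots,N_{h-1}$ as before.}
For $\pi$ restricts to an epimorphism $\bK\to\bE_\alpha(L')$ with kernel
$\ker\pi,$ under which $N_{h-1}$ maps onto $L';$ so the inductive hypothesis
will apply.

The map $\bar\pi$ is already an epimorphism on $\bM_h.$ Hence for $m>h$ the
quotient of $\bK\cap\bM_m$ by $\bK\cap\bM_{m-1}$ is isomorphic to
$\bM_m/\bM_{m-1}.$ So in proving \eqref{d.claim} we may assume that
$\bM=\bM_h.$ Write $\bK=(X,N''),$ so that $N_{h-1}\subseteq N''\subseteq N_h,$
and put
\[
U=N_h/N_{h-1},\qquad U''=N''/N_{h-1},\qquad\text{so that}\quad U/U''\cong\bar L.
\]
Note that $\bar\pi$ annihilates $jN_h$ and $iN''.$ There are two cases.

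{\em Case 1: $\bM_h/\bM_{h-1}\cong\bE_\alpha(U).$}
Let $M''=M_{h-1}+iN''.$ Since $jN_h\subseteq M_{h-1},$ the pair $(M'',N'')$ is
a subsystem. Its quotient by $\bM_{h-1}$ is $\bE_\alpha(U''),$ so it has a
tower with base $P,$ of the kind required. Choose an $R$-linear section
$\sigma$ of $\alpha N_h\to\alpha\bar L,$ and let
$Y=i\sigma(\alpha\bar L).$ Since $i$ induces an isomorphism
$\alpha\bar L\cong M_h/M'',$ and since $\bar\pi\,i\,\sigma=1,$ we have
\[
M_h\ =\ M''\oplus Y\ =\ X\oplus Y.
\]
Projection along $Y$ is thus an isomorphism $M''\to X.$ It fixes
$iN''+jN'',$ which lies in both modules. So $\bK$ is isomorphic to
$(M'',N'')$ by a map that is the identity on $N'',$ and \eqref{d.claim}
follows.

{\em Case 2: $\bM_h/\bM_{h-1}\cong\bE_\beta(U).$}
Here $M_h=P+iN_{h-1}+jN_h,$ and $\bar\pi$ annihilates the last two summands.
So $\bar\pi$ maps $P$ onto $\alpha\bar L,$ and we can write
\[
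P=P_0\oplus P_1,\qquad\text{where}\quad P_0=P\cap X,\quad P_1\cong\alpha\bar L.
\]
If we put $X_m=M_m\cap X,$ then $M_m=X_m\oplus P_1$ for all $m\leq h.$ Hence
the systems $(X_m,N_m)$ with $m<h$ form a tower with base $P_0,$ and the
quotient of $\bK$ by the last of them is the subsystem $(\beta U,U'')$ of
$\bE_\beta(U).$

Now $\beta U''$ has a complement in $\beta U,$ isomorphic to $\beta\bar L.$
Lift this projective module to a submodule $T\subseteq X.$ The systems
$(X_m\oplus T,\ N_m)$ with $m<h,$ followed by $\bK,$ then form a tower, whose
last quotient is $\bE_\beta(U'').$ Its base is $P_0\oplus T,$ and
\[
[P_0\oplus T]\ =\ [P_0]+[\beta\bar L]\ \sim\ [P_0]+[\alpha\bar L]\ =\ [P].
\]
This proves \eqref{d.claim}, and the lemma.
\end{proof}

\begin{corollary}\label{C.two}
If a system has towers with bases $P$ and $Q,$ then $[P]\sim[Q].$
\end{corollary}

\begin{proof}
Use induction on the length of the second tower. If that is zero, the system
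is $(Q,0),$ so all quotients in the first tower are zero, and $P=Q.$ If it is
positive, apply Lemma~\ref{L.peel} to the first tower and the map onto the
last quotient of the second.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{T.main}]
By Corollary~\ref{C.descent}, $R$ embeds in $R'.$ The isomorphisms $t_a$ show
that $V(R)\to V(R')$ factors through $V(R)/{\sim}.$

To prove surjectivity, let $W$ be a finitely generated projective $R'$-module.
Write it as the quotient of $F\otimes_R R',$ for some free $R$-module $F$ of
finite rank, by the submodule generated by finitely many elements. By
Lemma~\ref{L.expand}, those elements come from the module component of a
system having a tower with base $F.$ Dividing that component by preimages of
these elements, we get a finite system $\bM=(M,N)$ with $|\bM|\cong W.$ By
Lemma~\ref{L.null}(b), we may assume that $d_{\bM}$ is left invertible. Then
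\[
M\otimes_R R'\ \cong\ W\oplus(\alpha N\otimes_R R')
\]
is projective, so $M$ is projective by Corollary~\ref{C.descent}. By
Lemma~\ref{L.collapse}, $\bM$ has a tower. If its base is $P,$ then
$W\cong P\otimes_R R'$ by \eqref{d.base}.

To prove injectivity, let $P$ and $Q$ be finitely generated projective
$R$-modules, and $\theta:Q\otimes_R R'\to P\otimes_R R'$ an isomorphism. By
Lemma~\ref{L.expand} and the projectivity of $Q,$ there is a system
$\bM=(M,N)$ having a tower with base $P,$ such that the restriction of
$\theta$ to $Q$ lifts to a map $g:Q\to M.$ By \eqref{d.base}, the maps
$d_{\bM}$ and $g\otimes 1$ are one-to-one, and $M\otimes_R R'$ is the direct
sum of their images.

Since $Q$ embeds in $Q\otimes_R R',$ the map $g$ is one-to-one. Moreover, for
the finite system $\bar\bM=(M/gQ,\ N),$ the map $d_{\bar\bM}$ is an
isomorphism. Hence $M/gQ$ is projective by Corollary~\ref{C.descent}, and
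$\bar\bM$ has a tower by Lemma~\ref{L.collapse}. The base of this tower
becomes zero over $R',$ so it is zero. The inverse images of its terms
therefore form a tower on $\bM$ with base $gQ\cong Q,$ and
Corollary~\ref{C.two} gives $[P]\sim[Q].$
\end{proof}

\section{Coproducts over an arbitrary ring}\label{S.coproduct}

Let $A$ be any ring. Let us say that an $A$-ring $S$ {\em splits} $A$ if the
image of every rectangular matrix over $A$ has an inner inverse over $S.$ This
holds if either $S$ or $A$ is regular.

The modules \eqref{d.H} are organized by the {\em free abelian category}
$\Ab(A)$ of Freyd \cite{Freyd}, which we take in the form given by Adelman
\cite{Adelman}. This is a small abelian category with a distinguished object
$u$ on which $A$ acts, having the following properties.
\stmt{d.free}{For every abelian category $\mathcal C,$ evaluation at $u$ is an
equivalence from the category of exact functors $\Ab(A)\to\mathcal C$ to the
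category of objects of $\mathcal C$ given with an action of $A.$}
\stmt{d.objects}{The objects of $\Ab(A)$ are the pairs $(B,C)$ of matrices
over $A$ such that $BC$ is defined. The exact functor corresponding to an
object $X$ takes $(B,C)$ to $\ker B/(\ker B\cap\im C),$ where $B$ and $C$ act
on finite powers of $X.$}
For an $A$-ring $S,$ let $F_S$ be the exact functor corresponding to the right
$S$-module $S,$ with $A$ acting by left multiplication. Thus
$F_S(B,C)=H_{B,C}(S).$

\begin{lemma}\label{L.F}
If $S$ splits $A,$ then $F_S$ is a representation of $\Ab(A)$ over $S,$ and
$F_S\otimes_S T\cong F_T$ for every $S$-ring $T.$
\end{lemma}

\begin{proof}
The map $B$ takes $\im C$ onto the projective module $\im BC,$ with kernel
$\ker B\cap\im C.$ So this kernel is a direct summand of $\im C,$ hence of the
free module containing $\im C,$ hence of $\ker B.$ As $\ker B$ is finitely
generated projective, so is $H_{B,C}(S).$ It follows that $F_S\otimes_S T$ is
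exact, and the last assertion is then immediate from \eqref{d.free}.
\end{proof}

In particular, $F_S$ induces a homomorphism to $V(S)$ from the
{\em Grothendieck monoid} $V(\Ab(A)).$ This is the abelian monoid generated by
symbols $[a]$ for the objects $a$ of $\Ab(A),$ subject to $[0]=0,$ and to
$[a]=[a']+[a'']$ for each short exact sequence $0\to a'\to a\to a''\to 0.$

\begin{theorem}\label{T.coproduct}
Let $A$ be a ring, let $R_1$ and $R_2$ be $A$-rings that split $A$
\textup{(}for instance, any two regular $A$-rings\textup{)}, and let
$S=R_1\sqcup_A R_2.$ Then $R_1$ and $R_2$ both embed in $S$ if and only if
\stmt{d.same}{for all $B$ and $C,$ one has $H_{B,C}(R_1)=0$ if and only if
$H_{B,C}(R_2)=0.$}
In that case, $V(S)$ is the pushout of
\[
V(R_1)\ \longleftarrow\ V(\Ab(A))\ \longrightarrow\ V(R_2).
\]
That is, it is the quotient of $V(R_1)\oplus V(R_2)$ by the congruence
generated by the relations $[H_{B,C}(R_1)]=[H_{B,C}(R_2)].$

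If \eqref{d.same} fails, the same description of $V(S)$ holds with $R_1$ and
$R_2$ replaced by their images in $S.$
\end{theorem}

\begin{proof}
A nonzero finitely generated projective module, being the image of a nonzero
idempotent matrix, remains nonzero over any overring. So if the $R_\lambda$
embed in $S,$ then by Lemma~\ref{L.F} each of the two conditions in
\eqref{d.same} is equivalent to $H_{B,C}(S)=0.$ This shows that \eqref{d.same}
is necessary. It also reduces the last assertion to the preceding ones, since
the images of the $R_\lambda$ split $A,$ and have $S$ as their coproduct.

Now assume \eqref{d.same}. Let $\A$ be the quotient of $\Ab(A)$ by the Serre
subcategory of objects on which $F_{R_1}$ and $F_{R_2}$ vanish. Let
$R=R_1\times R_2,$ with central idempotents $e_1$ and $e_2.$ Regarding
$R_\lambda$-modules as $R$-modules, we get from $F_{R_1}$ and $F_{R_2}$
faithful representations $\alpha$ and $\beta$ of $\A$ over $R.$

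For any $R$-ring $T,$ the natural isomorphisms
$\beta\otimes_R T\to\alpha\otimes_R T$ correspond by \eqref{d.free} to the
isomorphisms of $T$-modules $e_2T\to e_1T$ that commute with the action of
$A.$ So the ring $R'$ of \eqref{d.setup} is obtained by adjoining to $R$
elements $e_{12}$ and $e_{21}$ which, together with $e_1$ and $e_2,$ form a
set of $2\times 2$ matrix units commuting with the diagonal image of $A.$
Hence $R'$ is the $2\times 2$ matrix ring over the ring freely generated by
$R_1$ and $e_{12}R_2e_{21},$ subject to the identification of the two images
of $A;$ that is, over $S.$ The map $R\to R'$ puts $R_1$ and $R_2$ in the two
diagonal positions. Since $V(R)=V(R_1)\oplus V(R_2),$ and $V(R')\cong V(S)$
by Morita equivalence, Theorem~\ref{T.main} gives the remaining assertions.
\end{proof}

In the example of \S\ref{S.motivation}, the two maps from $V(\Ab(k[p]))$ are
equal and surjective, so the monoid of the coproduct is again
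$\{0,1,2,\dots,\infty\}.$

\begin{corollary}\label{C.regular}
Let $A$ be a regular ring, and $R_1,$ $R_2$ any rings containing $A.$ Then
$V(R_1\sqcup_A R_2)$ is the pushout of
$V(R_1)\leftarrow V(A)\rightarrow V(R_2).$
\end{corollary}

\begin{proof}
Here $A$ splits itself, so
$H_{B,C}(R_\lambda)\cong H_{B,C}(A)\otimes_A R_\lambda.$ Thus \eqref{d.same}
holds. Moreover, every finitely generated projective $A$-module is the kernel
of an idempotent matrix, and so has the form $H_{B,0}(A).$ Hence the relations
of Theorem~\ref{T.coproduct} are exactly those that come from $V(A).$
\end{proof}

Both results extend to arbitrary families of factors. Indeed, under
\eqref{d.same}, the coproduct $S$ again splits $A,$ and $F_S$ vanishes on the
same objects as the $F_{R_\lambda}.$ So one can use induction for finite
families, and pass to a direct limit for infinite ones.

\section{Some other consequences}\label{S.conseq}

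Let us first ask when two homomorphisms into a regular ring can be made
conjugate without disturbing its monoid of projectives. For $f:A\to R,$ write
$H^f_{B,C}$ for the module $H_{B,C}(R)$ formed using $f.$

\begin{corollary}\label{C.conj}
Let $R$ be a regular ring, $A$ any ring, and $f,\,g:A\to R$ homomorphisms.
Then the following conditions are equivalent.\\[.3em]
\textup{(a)} \ $H^f_{B,C}\cong H^g_{B,C}$ for all $B$ and $C.$\\[.3em]
\textup{(b)} \ There is a ring $R'\supseteq R$ such that $V(R)\to V(R')$ is an
isomorphism, and a unit $t\in R'$ such that $f(x)=t\,g(x)\,t^{-1}$ for all
$x\in A.$
\end{corollary}

\begin{proof}
Under (b), the two modules in (a) become isomorphic over $R',$ by
Lemma~\ref{L.F}; so they are isomorphic. Under (a), the two representations of
$\Ab(A)$ vanish on the same objects, so they give faithful representations of
a quotient category $\A.$ By \eqref{d.free}, the resulting ring $R'$ is the
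HNN extension obtained by adjoining a universal unit $t$ as in (b). The
congruence $\sim$ is trivial, and Theorem~\ref{T.main} applies.
\end{proof}

In the next two results we use the fact that the category $\mathcal P(A)$ of
finitely generated projective modules over a regular ring $A$ is abelian, with
all short exact sequences split. For an endomorphism $\sigma$ of $A,$ let
$P^\sigma$ denote the result of extending the scalars of $P$ along $\sigma.$

\begin{corollary}\label{C.crossed}
Let a free group $G$ act by automorphisms on a regular ring $A.$ Then the
monoid $V(A\rtimes G)$ of the skew group ring is the quotient of $V(A)$ by the
congruence generated by the relations $[P]=[P^\sigma]$ $(\sigma\in G).$
\end{corollary}

\begin{proof}
Let $X$ be a free generating set for $G,$ and let $\A$ be the category of
families $(P_\sigma)_{\sigma\in X}$ of objects of $\mathcal P(A),$ almost all
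zero. Let $\alpha$ and $\beta$ take such a family to $\bigoplus P_\sigma$ and
$\bigoplus(P_\sigma)^\sigma$ respectively. To adjoin a natural isomorphism
between these is to adjoin, for each $\sigma\in X,$ a unit $t_\sigma$ with
$r\,t_\sigma=t_\sigma\,\sigma(r)$ for all $r\in A.$ So $R'\cong A\rtimes G,$
and Theorem~\ref{T.main} applies.
\end{proof}

\begin{corollary}\label{C.poly}
Let $\sigma$ be an endomorphism of a regular ring $A,$ and let $S=A[x;\sigma]$
be the skew polynomial ring in which $rx=x\,\sigma(r)$ for $r\in A.$ Then
$V(A)\to V(S)$ is an isomorphism.
\end{corollary}

\begin{proof}
Take $R=A$ and $\A=\mathcal P(A),$ and let both $\alpha$ and $\beta$ be the
functor $P\mapsto P\oplus P^\sigma.$ Then $R'$ is generated over $A$ by the
entries of a universal invertible $2\times 2$ matrix $t$ commuting with the
matrices $\operatorname{diag}(r,\sigma(r)),$ and those of its inverse. By
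Theorem~\ref{T.main}, $V(A)\cong V(R').$ There are homomorphisms of $A$-rings
$S\to R'\to S,$ given by
\[
x\mapsto t_{12}\qquad\text{and}\qquad
t\mapsto\begin{pmatrix}1&x\\0&1\end{pmatrix},
\]
whose composite is the identity. Hence $V(A)\to V(S)$ is onto. It is
one-to-one because $S$ maps back to $A$ by $x\mapsto 0.$
\end{proof}

With one summand of $\A$ for each variable, the same proof applies to free
algebras $A\langle X\rangle.$

The case $\sigma=1$ places a limit on any attempt to embed a given ring in a
regular ring while keeping its projective modules apart.

\begin{corollary}\label{C.homotopy}
Let $R$ be any ring, $W$ a finitely generated projective $R[x]$-module, and
$W_0,$ $W_1$ the $R$-modules obtained from $W$ by setting $x=0$ and $x=1.$
Then $W_0$ and $W_1$ become isomorphic over every regular $R$-ring $A.$
\end{corollary}

\begin{proof}
By Corollary~\ref{C.poly}, the module $W\otimes_{R[x]}A[x]$ is extended
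from~$A.$
\end{proof}

\section{A single inner inverse, and the Weyl algebra}\label{S.Weyl}

Let $R$ be an algebra over a field $k,$ and $p\in R.$ The algebra
$R\langle q\mid pqp=p\rangle$ of \cite{inner} is the coproduct over $k[p]$ of
$R$ and $T=k\langle p,q\mid pqp=p\rangle.$ These factors need not split
$k[p],$ so Theorem~\ref{T.coproduct} does not apply. The hardest case in
\cite{inner} occurs among those in which $1\in pR+Rp.$ In that situation there
is an isomorphism of projective modules that one would not have expected.

\begin{proposition}\label{P.free}
Let $R$ be a ring with elements $p,$ $s,$ $s'$ such that $ps+s'p=1,$ and let
$P$ be the stably free module $\{(a,b)\in R^2\mid pa+s'b=0\}.$ Then
$P\otimes_R S\cong S$ for every $R$-ring $S$ in which $p$ has an inner inverse.
\end{proposition}

\begin{proof}
The module $D=S/pS$ is projective; and if $K$ is the right annihilator of $p$
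in $S,$ then $S\cong K\oplus pS.$ Define $\varphi,\psi:S\to D$ by
$\varphi(x)=x+pS$ and $\psi(x)=s'x+pS.$ Since $\psi(py)=y+pS,$ the map $\psi$
takes $\ker\varphi=pS$ onto $D.$ So $(\varphi,\psi):S\to D^2$ is surjective.
If $Z$ is its kernel, then
\[
\ker\psi\ \cong\ Z\oplus D\ \cong\ \ker\varphi\ =\ pS.
\]
Now $P\otimes_R S=\{(a,b)\in S^2\mid pa+s'b=0\},$ and the second projection
takes this module onto the projective module $\ker\psi,$ with kernel
isomorphic to $K.$ Hence $P\otimes_R S\cong K\oplus pS\cong S.$
\end{proof}

\begin{corollary}\label{C.Weyl}
Let $R=k\langle p,s\mid ps-sp=1\rangle$ be the Weyl algebra. Then the map
$V(R)\to V(R\langle q\mid pqp=p\rangle)$ is not one-to-one.
\end{corollary}

\begin{proof}
We apply Proposition~\ref{P.free} with $s'=-s.$ It is well known that
$P=\{(a,b)\mid pa=sb\}$ is not isomorphic to $R$ (cf.\ \cite{Webber}); here is
a verification. Filter $R$ by total degree, so that the associated graded ring
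is the commutative polynomial ring $k[p,s].$ The module $P$ contains
$(s^2,\,sp+2)$ and $(ps-2,\,p^2).$ If it were generated by one element
$(a,b),$ the leading form of $a$ would divide both $s^2$ and $ps,$ and so
would have degree at most $1.$ Comparing leading forms in $pa=sb,$ we would
get $a=\lambda s+\mu$ and $b=\lambda p+\nu,$ with $\lambda,\mu,\nu\in k$ and
$\lambda\neq 0.$ But then $pa-sb=\lambda+\mu p-\nu s\neq 0.$
\end{proof}

On the other hand, $V(k[p])=\mathbb N,$ and the homomorphism $T\to k$ taking
$p$ and $q$ to $1$ gives a retraction $V(T)\to V(k[p]).$ So $V(R)$ does embed
in the pushout of $V(R)\leftarrow V(k[p])\rightarrow V(T).$ Thus the conclusion
of \eqref{d.Bergman} fails for the construction of \cite{inner}, and fails by
identifying two modules that come from the same factor.

\section{Further questions and observations}\label{S.further}

Suppose $R$ is regular, and $\varphi$ is a homomorphism from $V(R)$ to a
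countable conical refinement monoid that we wish to realize.
Theorem~\ref{T.main} lets us adjoin to $R$ a natural isomorphism between any
two faithful representations whose values have the same images under
$\varphi,$ and assures us that $\varphi$ will extend to $V(R').$ But $R'$ need
not be regular, as one sees by making two copies of the identity functor of
$\mathcal P(k)$ isomorphic, which gives $k[t,t^{-1}].$ What is missing from a
solution of the realization problem along these lines is a way of passing from
$R'$ to a regular ring to whose monoid $\varphi$ extends again. The results of
the last two sections show that such a step may force new identifications. By
Corollary~\ref{C.homotopy}, $\varphi$ will at least have to agree on the two
ends of each polynomial family of projective $R'$-modules.

We have considered only finitely generated projective modules. For a
semisimple base, \cite{cP} treats all projective modules, and indeed all
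submodules of modules induced from the factors. Is every projective module
over the ring $R'$ of \eqref{d.setup} induced from $R$? Our proof of
Lemma~\ref{L.null}(b) uses finite presentation in an essential way.

Finally, Lemma~\ref{L.peel} does more than show that two bases are equivalent:
it constructs a chain of exchanges leading from one to the other. It would be
interesting to know to what extent that chain is unique. An answer should lead
to a description of the automorphism groups of projective modules over these
coproducts, in the way that Theorem~\ref{T.coproduct} describes their
isomorphism classes.

\end{document}
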